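\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Us}{\mathcal{U}_q(\mathfrak{su}(2))}
\newcommand{\Ug}{\mathcal{U}_q(\mathfrak{g})}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Matrix-valued orthogonal polynomials and a Bezoutian]
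{A short proof of the orthogonality relations for the matrix-valued
polynomials of the quantum pair $(\SU(2)\times\SU(2),\diag)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aldenhoven, Koelink and Rom\'an obtained matrix-valued orthogonal polynomials
of arbitrary size, with explicit weight and squared norms, from the quantum
analogue of $(\SU(2)\times\SU(2),\diag)$. A short proof of their theorem is
given. The spherical functions of degree zero are shown to have a generating
function that is a product of linear factors. The positivity of the weight and
the existence of the polynomials follow from the zeros of this product, and the
Chebyshev expansion of the weight follows from a telescoping sum, which
identifies the weight with a Bezoutian. The only $q$-series identity needed is
the finite $q$-binomial theorem. The same product also yields the
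matrix-valued $q$-difference equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characters of $\SU(2)$ are Chebyshev polynomials of the second kind, and
they are also the zonal spherical functions of the pair
$(\SU(2)\times\SU(2),\diag)$. Koornwinder \cite{Koor} replaced the trivial
representation of the diagonal subgroup by one of arbitrary spin $\ell$ and
found vector-valued orthogonal polynomials. Koelink, van Pruijssen and Rom\'an
\cite{KvPR1}, \cite{KvPR2} arranged these into matrix-valued polynomials of size
$2\ell+1$ and computed the weight and its LDU-decomposition.

The quantum analogue is due to Aldenhoven, Koelink and Rom\'an \cite{AKR}. There
the subgroup becomes a coideal subalgebra, as in the work of Letzter \cite{Letz}
and Kolb \cite{Kolb}. The main theorem \cite[Thm.~4.8]{AKR} says that the
spherical functions give rise to matrix-valued orthogonal polynomials, and it
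gives the squared norms and the Chebyshev expansion of the weight in closed form.
Its proof has three stages. Orthogonality is derived from the Haar functional,
and the norms from a sum of Clebsch-Gordan coefficients
\cite[\S5.3, \S6.3]{AKR}. The coefficients of the weight are then found by
evaluating a double sum, using ${}_3\varphi_2$-transformations and a $q$-Taylor
formula \cite[\S6.1, \S B.1]{AKR}. Finally, positivity is deduced from the
LDU-decomposition, which requires Rogers' linearisation and connection formulas,
the transformations of Watson and Sears, and the $q$-Racah polynomials
\cite[\S6.2, \S B.2]{AKR}. Meereboer and Schl\"osser \cite{MS} have since
extended the construction and the first stage to general quantum symmetric
pairs, with norms expressed by quantum dimensions. We know of no other proof of
the explicit formula for the weight.

The purpose of this paper is to prove the whole theorem by elementary means. The
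key is Proposition \ref{prop:product}: each row of the matrix $F_0$ of spherical
functions of degree zero has a generating function that splits into linear
factors. The zeros of these products show that $F_0$ is invertible. This gives
the positivity of the weight $W=F_0^\ast F_0$, and it also gives the existence
of the polynomials. The generating function of $W$ is a sum of products of linear
factors, and this sum telescopes. So the second and third stages shrink to a few
lines each. For the first stage we decompose a single vector in a
finite-dimensional representation, and neither the quantised function algebra
nor the Haar functional is needed. We take for granted only the finite
$q$-binomial theorem and the basic representation theory of $\Us$ recalled in
Section \ref{sec:Uq}. No result of \cite{AKR} or \cite{MS} is used.

Several of the ideas have predecessors. In the group case $F_0$ is expressed by
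Krawtchouk polynomials, see \cite{Koor}, \cite{vPR}, and Proposition
\ref{prop:product} is a $q$-analogue of their generating function. The
factorisation of the weight through $F_0$ occurs in \cite[\S7.1]{AKR}, where it
is used in the opposite direction, to deduce the invertibility of $F_0$ from the
LDU-decomposition. Writing a Bezoutian as a sum of squares by exchanging one
linear factor at a time is a classical device in Hermite's method for locating
roots, see \cite{KN}. The intertwiner in Section \ref{ssec:pols} is that of
\cite[Prop.~3.1]{KvPR1}. The principle of Section \ref{ssec:ortho}, that the
pairing of two spherical functions expands in characters and only the trivial one
survives integration, is that of Etingof and Kirillov \cite[\S3]{EK}, and it
also underlies \cite[\S5.3]{AKR} and \cite{MS}. What appears to be new is the
product formula in the quantum case and the identification of the weight with a
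Bezoutian.

The paper is organised as follows. Sections \ref{sec:mvop} and \ref{sec:Uq}
contain notation, and the results are stated in Section \ref{sec:main}. The main
theorem is proved in Sections \ref{sec:spherical} and \ref{sec:weight}. Section
\ref{sec:qdiff}, which is not needed for the main theorem, derives the
$q$-difference equations of \cite[Thm.~4.13]{AKR} from the same product formula.
Appendix \ref{app:branching} proves the branching rule, and Appendix
\ref{app:constants} converts our constants into those of \cite{AKR}. The further
results of \cite{AKR}, such as the recurrence coefficients, the
LDU-decomposition and the $q$-Racah expansion, are not treated here. Throughout,
$0<q<1$ and $\NN=\{0,1,2,\dots\}$.

\section{Matrix-valued orthogonal polynomials and \texorpdfstring{$q$}{q}-notation}
\label{sec:mvop}

Fix $\ell\in\frac12\NN$ and put $N=2\ell$. Rows and columns of matrices are
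labelled by $0,\dots,N$, and $E_{i,j}$ are the matrix units. Let $W$ be a
matrix-valued polynomial that is positive definite on $[-1,1]$. For
matrix-valued polynomials $P,Q$ put
\[
\langle P,Q\rangle_W=\frac2\pi\int_{-1}^1P(x)^\ast W(x)Q(x)\sqrt{1-x^2}\,dx .
\]
A sequence $(P_n)_{n\in\NN}$ is a family of matrix-valued orthogonal polynomials
if $P_n$ has degree $n$ and non-singular leading coefficient, and
$\langle P_m,P_n\rangle_W=0$ for $m\neq n$.

The variables $\lambda\in\CC$, $z$ and $x$ are always related by
\[
z=q^\lambda,\qquad z^{1/2}=q^{\lambda/2},\qquad x=\tfrac12(z+z^{-1}).
\]
The arguments $1/z$ and $z/q$ correspond to $-\lambda$ and $\lambda-1$. The
Chebyshev polynomials of the second kind satisfy, for $k\in\NN$,
\begin{equation}\label{eq:cheb}
U_k(x)=\frac{z^{k+1}-z^{-k-1}}{z-z^{-1}}=\sum_{i=0}^kz^{k-2i},\qquad
\frac2\pi\int_{-1}^1U_k(x)\sqrt{1-x^2}\,dx=\delta_{k,0}.
\end{equation}

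We use the symmetric $q$-numbers and $q$-binomial coefficients
\[
[n]=\frac{q^{-n}-q^n}{q^{-1}-q},\qquad [n]!=[1][2]\cdots[n],\qquad
\qbin ni=\frac{[n]!}{[i]!\,[n-i]!},
\]
the last being zero unless $0\le i\le n$. The finite $q$-binomial theorem
\cite[Ch.~1]{GR}, in its commutative and non-commutative forms, reads
\begin{gather}
\sum_{i=0}^n\qbin ni y^i=\prod_{s=0}^{n-1}(1+q^{n-1-2s}y),\label{eq:qbin}\\
(y_1+y_2)^r=\sum_{i+j=r}q^{ij}\qbin ri y_1^iy_2^j\qquad
\text{if } y_2y_1=q^2y_1y_2.\label{eq:qbinnc}
\end{gather}

\section{The quantised enveloping algebra}\label{sec:Uq}

The Hopf $\ast$-algebra $\Us$ has generators $\kappa^{\pm1},X,Y$ with
\[
\kappa X=qX\kappa,\qquad \kappa Y=q^{-1}Y\kappa,\qquad
XY-YX=\frac{\kappa^2-\kappa^{-2}}{q-q^{-1}},\qquad
\kappa^\ast=\kappa,\qquad X^\ast=Y.
\]
The element $\kappa$ is group-like, $\varepsilon(X)=\varepsilon(Y)=0$, and
\[
\Delta(X)=X\otimes\kappa^{-1}+\kappa\otimes X,\quad
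\Delta(Y)=Y\otimes\kappa^{-1}+\kappa\otimes Y,\quad
S(X)=-q^{-1}X,\quad S(Y)=-qY .
\]
In the notation of \cite[\S3]{AKR} we have $\kappa=k^{1/2}$,
$X=q^{-1}k^{-1/2}e$ and $Y=qfk^{1/2}$. For $a\in\NN$ the representation $V_a$ of
spin $a/2$ has an orthonormal basis $e_0,\dots,e_a$ with
\begin{equation}\label{eq:rep}
\kappa e_i=q^{a/2-i}e_i,\qquad Xe_i=\sqrt{[i][a-i+1]}\,e_{i-1},\qquad
Ye_i=\sqrt{[i+1][a-i]}\,e_{i+1}.
\end{equation}
The trace of $\kappa^{\pm2}$ on $V_a$ is $[a+1]$.

Let $\Ug=\Us\otimes\Us$, with generators $\kappa_\nu^{\pm1},X_\nu,Y_\nu$ for
$\nu=1,2$, and let $V_{a,b}=V_a\otimes V_b$ be the exterior tensor product. A
\emph{unitary module} is a finite-dimensional $\ast$-representation in which
$\kappa$, respectively $\kappa_1$ and $\kappa_2$, has positive spectrum. We use
the following textbook facts, see \cite[Ch.~3]{KS}. The $V_a$, respectively the
$V_{a,b}$, are irreducible and pairwise inequivalent, and every unitary module is
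an orthogonal direct sum of copies of them. Moreover, under the comultiplication
of $\Us$,
\begin{equation}\label{eq:CG}
V_a\otimes V_b\cong V_{|a-b|}\oplus V_{|a-b|+2}\oplus\dots\oplus V_{a+b}.
\end{equation}
Inner products are antilinear in the first argument, and we write
$\Delta(Z)=\sum Z_{(1)}\otimes Z_{(2)}$. The group-like element
$A=\kappa_1\kappa_2$ is a positive operator on any unitary module, so that
$A^\lambda$ is defined there for all $\lambda\in\CC$.

\section{The polynomials of the quantum symmetric pair}\label{sec:main}

We recall the definitions of \cite[\S4]{AKR} and then state the results.

\begin{definition}
$\BB$ is the $\ast$-subalgebra of $\Ug$ generated by
\[
K^{\pm1/2}=(\kappa_1\kappa_2^{-1})^{\pm1},\qquad
B_1=X_1\kappa_2^{-1}+\kappa_1^{-1}Y_2,\qquad
B_2=B_1^\ast=Y_1\kappa_2^{-1}+\kappa_1^{-1}X_2 .
\]
A vector $\xi$ is $\BB$-fixed if $Z\xi=\varepsilon(Z)\xi$ for all $Z\in\BB$.
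\end{definition}

\begin{lemma}\label{lem:branching}
We have $\Delta(\BB)\subset\BB\otimes\Ug$. There is a $\ast$-isomorphism
$\Us\to\BB$ sending $\kappa,X,Y$ to $K^{1/2},B_1,B_2$. If each $V_c$ is viewed
as a $\BB$-module in this way, then the restriction of $V_{a,b}$ to $\BB$ is the
right hand side of \eqref{eq:CG}.
\end{lemma}

The short verification is in Appendix \ref{app:branching}. So $V_N$ occurs in
$V_{a,b}$ exactly when $(a,b)=(n+j,n+N-j)$ with $n\in\NN$ and $0\le j\le N$, and
then it occurs once. Let $\beta_{n,j}\colon V_N\to V_{n+j,n+N-j}$ be an
isometric $\BB$-intertwiner; it is unique up to a phase. Likewise, $V_{a,b}$ has
a non-zero $\BB$-fixed vector exactly when $a=b$, and this vector is unique up to
a scalar.

\begin{definition}
The spherical functions $\Phi_{n,j}\colon\Ug\to\End(V_N)$ and the function
$\varphi\colon\Ug\to\CC$ are
\[
\Phi_{n,j}(Z)=\beta_{n,j}^\ast Z\beta_{n,j},\qquad
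\varphi(Z)=\tfrac12[2]\,\langle\zeta,Z\zeta\rangle,
\]
where $\zeta\in V_{1,1}$ is a $\BB$-fixed unit vector.
\end{definition}

Functions on $\Ug$ are multiplied by
$(\varphi\Phi)(Z)=\sum\varphi(Z_{(1)})\Phi(Z_{(2)})$. The main theorem, which is
\cite[Thm.~4.8]{AKR} together with the existence of the polynomials, is as follows.

\begin{theorem}\label{thm:main}
{\rm (i)} For each $n\in\NN$ there is a unique matrix-valued polynomial $P_n$ with
\begin{equation}\label{eq:defP}
\Phi_{n,j}=\sum_{k=0}^N(P_n)_{k,j}(\varphi)\,\Phi_{0,k},\qquad 0\le j\le N.
\end{equation}
It has real coefficients and degree $n$, and its leading coefficient is diagonal
and non-singular.

\noindent{\rm (ii)} The symmetric matrix $W(x)$ with entries
\begin{equation}\label{eq:W}
W(x)_{m,n}=\qbin Nm^{-1}\qbin Nn^{-1}\sum_{t=0}^{\min(m,n)}
\qbin{N+1}{t}\qbin{N+1}{m+n+1-t}\,U_{m+n-2t}(x)
\end{equation}
is positive definite for all $x\in[-1,1]$.

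\noindent{\rm (iii)} We have $\langle P_m,P_n\rangle_W=\delta_{m,n}G_n$, where
\[
(G_n)_{i,j}=\delta_{i,j}\,\frac{[N+1]^2}{[n+i+1]\,[n+N-i+1]}.
\]
\end{theorem}

\begin{remark}\label{rmk:sign}
In \cite{AKR} the entries of $P_n$ are the complex conjugates of those in
\eqref{eq:defP}, which makes no difference by (i). The constants are written
there with $q$-shifted factorials, and Appendix \ref{app:constants} shows that
they agree with ours, up to one misprint. The sign $(-1)^{m-t}$ in the
coefficient $\alpha_t(m,n)$ of \cite[Thm.~4.8]{AKR} (arXiv version) should be
$(-1)^{n-t}$, as it is in \cite[Prop.~B.3]{AKR}. Indeed, for $\ell=\frac12$ the
printed sign gives $W(x)_{0,1}=-2x$, whereas \cite[\S4.1]{AKR} has the correct
value $2x$.
\end{remark}

As a by-product we recover \cite[Thm.~4.13]{AKR}. Write $\breve P(z)=P(x)$ and
$J=\sum_iE_{i,N-i}$, and put
\[
\MM(z)=\frac{1}{(1-q^2)^2(1-z^2)}\Bigl(\sum_{i=0}^Nq^{1-i}(1-q^{2i+2}z^2)E_{i,i}
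-\sum_{i=0}^{N-1}q^{1-i}(1-q^{2i+2})\,z\,E_{i,i+1}\Bigr).
\]

\begin{theorem}\label{thm:qdiff}
Let $(D_1P)(x)=\MM(z)\breve P(qz)+\MM(1/z)\breve P(z/q)$ and $D_2=JD_1J$. Then
\[
D_1P_n=P_n\Lambda_n,\qquad D_2P_n=P_nJ\Lambda_nJ,\qquad
\Lambda_n=\sum_{j=0}^N\frac{q^{-j-n-1}+q^{j+n+1}}{(q^{-1}-q)^2}E_{j,j}.
\]
\end{theorem}

\subsection{Examples}
For $\ell=0$ we have $W=1$, and $P_n=U_n/[n+1]$ by Lemma \ref{lem:zonal} below.
For $\ell=\frac12$ and $\ell=1$, formula \eqref{eq:W} gives
\[
\begin{pmatrix}[2]&2x\\2x&[2]\end{pmatrix},\qquad
\begin{pmatrix}
[3]&2x[3]/[2]&4x^2-1\\
2x[3]/[2]&(4x^2-1+[3]^2)/[2]^2&2x[3]/[2]\\
4x^2-1&2x[3]/[2]&[3]
\end{pmatrix}.
\]
On the eigenspaces of $J$ these reduce to the blocks listed in \cite[\S4.1]{AKR}.

\section{Properties of the spherical functions}\label{sec:spherical}

In this section we evaluate spherical functions at powers of $A$ and prove
Theorem \ref{thm:main}(i). For $\lambda\in\CC$ the operator
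$\Phi_{n,j}(A^{\lambda-1})=\beta_{n,j}^\ast A^{\lambda-1}\beta_{n,j}$ commutes
with $K^{1/2}$, so it is diagonal in the basis $e_0,\dots,e_N$. We take these
diagonals as the columns of a matrix $F_n(z)$:
\[
F_n(z)_{r,j}=\langle\beta_{n,j}e_r,\,A^{\lambda-1}\beta_{n,j}e_r\rangle,
\qquad 0\le r,j\le N .
\]
The entries are Laurent polynomials in $z^{1/2}$ with real coefficients.

\subsection{The zonal case}

\begin{lemma}\label{lem:zonal}
Let $\xi$ be a $\BB$-fixed vector in a unitary $\Ug$-module, and let $\xi_k$ be
its projection on the isotypic component of type $V_{k,k}$. Then
$\xi=\sum_k\xi_k$ and
\[
\langle\xi,A^{\lambda-1}\xi\rangle=\sum_{k}\|\xi_k\|^2\,\frac{U_k(x)}{[k+1]}.
\]
In particular, $\varphi(A^{\lambda-1})=x$.
\end{lemma}

\begin{proof}
The projections of $\xi$ on irreducible summands are again $\BB$-fixed, so by
Lemma \ref{lem:branching} we may assume that $\xi\in V_{k,k}$. From
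$K^{1/2}\xi=\xi$ we get $\xi=\sum_i\gamma_i\,e_i\otimes e_i$. By \eqref{eq:rep},
the coefficient of $e_i\otimes e_{i+1}$ in $B_1\xi=0$ is
$q^{i-k/2}\sqrt{[i+1][k-i]}\,(q\gamma_{i+1}+\gamma_i)$. Hence
$\gamma_{i+1}=-\gamma_i/q$, and $|\gamma_i|^2=\|\xi\|^2q^{k-2i}/[k+1]$. Since
$A^{\lambda-1}$ multiplies $e_i\otimes e_i$ by $(z/q)^{k-2i}$, the result follows
from \eqref{eq:cheb}.
\end{proof}

\subsection{A product formula in degree zero}

Put $c_s=q^{N-2s}$. In the products below, $s$ is restricted to $\{0,\dots,N\}$.

\begin{proposition}\label{prop:product}
For $0\le r\le N$,
\begin{equation}\label{eq:product}
g_r(u,z):=\sum_{a=0}^N\qbin Na F_0(z)_{r,a}\,u^a
=(z/q)^{r-N/2}\prod_{s<r}(1+c_su/z)\prod_{s>r}(1+c_suz).
\end{equation}
The matrix $F_0(z)$ is invertible if $z^2\notin\{q^2,q^4,\dots,q^{2N}\}$.
\end{proposition}

\begin{proof}
Let $b=N-a$ and $\beta=\beta_{0,a}\colon V_N\to V_{a,b}$, and write
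$\bar e_j=e_{b-j}\in V_b$. By \eqref{eq:rep},
\[
Y^ie_0=[i]!\qbin ai^{1/2}e_i\ \text{ in }V_a,\qquad
X^j\bar e_0=[j]!\qbin bj^{1/2}\bar e_j,\qquad
\kappa\bar e_j=q^{j-b/2}\bar e_j .
\]
On $e_i\otimes\bar e_j$ the element $K^{1/2}$ acts by $q^{N/2-i-j}$, so we may
take $\beta e_0=e_0\otimes\bar e_0$. Apply $B_2^r$ to this equation, using
\eqref{eq:qbinnc} with $y_1=Y_1\kappa_2^{-1}$ and $y_2=\kappa_1^{-1}X_2$. After
division by $[r]!$ we obtain
\[
\qbin Nr^{1/2}\beta e_r=\sum_{i+j=r}q^{(ib-ja)/2}
\qbin ai^{1/2}\qbin bj^{1/2}e_i\otimes\bar e_j .
\]
Since $A$ acts on $e_i\otimes\bar e_j$ by $q^{(a-b)/2-i+j}$, this gives
\[
F_0(z)_{r,a}=\qbin Nr^{-1}\sum_{i+j=r}q^{ib-ja}\qbin ai\qbin bj
(z/q)^{(a-b)/2-i+j}.
\]
Put $h=a-i$. Then $ib-ja=i(N-r)-hr$ and $(a-b)/2-i+j=r-N/2+h-i$, and writing out
the factorials shows that
$\qbin Na\qbin ai\qbin bj=\qbin Nr\qbin ri\qbin{N-r}h$. So the sums over $i$ and
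$h$ separate:
\[
g_r(u,z)=(z/q)^{r-N/2}\sum_{i}\qbin ri\bigl(q^{N-r+1}u/z\bigr)^i\,
\sum_h\qbin{N-r}h\bigl(q^{-r-1}uz\bigr)^h .
\]
By \eqref{eq:qbin} these sums are the two products in \eqref{eq:product}.

Now $g_r(-z/c_p,z)=0$ for $p<r$, while
\[
g_r(-z/c_r,z)=(z/q)^{r-N/2}\prod_{s<r}(1-q^{2(r-s)})\prod_{s>r}(1-q^{2(r-s)}z^2)
\]
is non-zero for the stated values of $z$. So the polynomials $g_r(\cdot,z)$ are
linearly independent, and hence so are the rows of $F_0(z)$.
\end{proof}

\subsection{Construction of the polynomials}\label{ssec:pols}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
Let $p=(p_0,\dots,p_N)^t$ be a column of polynomials and let $\lambda\in\ZZ$.
Since $A^{\lambda-1}$ is group-like and $\varphi(A^{\lambda-1})=x$,
\begin{equation}\label{eq:eval}
\text{the diagonal of }\Bigl(\sum_kp_k(\varphi)\Phi_{0,k}\Bigr)(A^{\lambda-1})
\text{ is }F_0(z)\,p(x).
\end{equation}
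As $F_0(z)$ is invertible for all integers $\lambda>N$, the functions
$\varphi^m\Phi_{0,k}$ are linearly independent. In particular $P_n$ is unique.

Let $\EE_n$ be the span of the $\Phi_{m,k}$ with $m\le n$, and let $\EE_{-1}=0$.
For $(a,b)=(n+j,n+N-j)$ define
\[
\gamma\colon V_N\to V_{1,1}\otimes V_{a,b},\qquad
\gamma w=\zeta\otimes\beta_{n,j}w,
\]
so that $(\varphi\Phi_{n,j})(Z)=\frac12[2]\,\gamma^\ast\Delta(Z)\gamma$. The map
$\gamma$ is a $\BB$-intertwiner, because $\Delta(\BB)\subset\BB\otimes\Ug$ and
$\zeta$ is $\BB$-fixed. By \eqref{eq:CG} its target is the orthogonal sum of the
at most four modules $V_{a\pm1,b\pm1}$. By Lemma \ref{lem:branching} the
components of $\gamma$ are multiples of $\beta_{n+1,j}$, $\beta_{n,j\pm1}$ and
$\beta_{n-1,j}$, or zero if the indices are out of range. Hence
$\varphi\Phi_{n,j}\in\CC\,\Phi_{n+1,j}+\EE_n$, and by iteration
\[
\varphi^n\Phi_{0,j}\in d_{n,j}\Phi_{n,j}+\EE_{n-1}\qquad
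\text{for some }d_{n,j}\in\CC .
\]
Assume inductively that $\EE_{n-1}$ is spanned by the $\varphi^m\Phi_{0,k}$ with
$m<n$. Linear independence then forces $d_{n,j}\ne0$. Solving for $\Phi_{n,j}$
completes the induction step and gives \eqref{eq:defP}, with $P_n$ of degree $n$
and with leading coefficient $\sum_jd_{n,j}^{-1}E_{j,j}$.

By \eqref{eq:eval} we have
\begin{equation}\label{eq:FP}
F_n(z)=F_0(z)P_n(x)
\end{equation}
for $\lambda\in\ZZ$, and hence as an identity of Laurent polynomials in
$z^{1/2}$. Thus $P_n(x)$ is real for all real $\lambda>N$, so its coefficients
are real.
\end{proof}

\section{The weight and the orthogonality relations}\label{sec:weight}

\subsection{The weight as a Bezoutian}

By \eqref{eq:qbin},
\[
f(u):=\prod_{s=0}^N(1+c_su)=\sum_{t}f_tu^t,\qquad f_t=\qbin{N+1}t .
\]

\begin{proposition}\label{prop:bezout}
The matrix \eqref{eq:W} satisfies $W(x)=F_0(1/z)^tF_0(z)$ and
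\begin{equation}\label{eq:bezout}
\sum_{m,n=0}^N\qbin Nm\qbin Nn W(x)_{m,n}\,v^mu^n
=\frac{f(uz)f(v/z)-f(u/z)f(vz)}{(u-v)(z-z^{-1})}.
\end{equation}
\end{proposition}

\begin{proof}
Expanding $f$, we see that the right hand side of \eqref{eq:bezout} equals
\[
\sum_{t<p}f_tf_p\,\frac{u^pv^t-u^tv^p}{u-v}\,\frac{z^{p-t}-z^{t-p}}{z-z^{-1}}
=\sum_{t<p}f_tf_p\,U_{p-t-1}(x)\sum_{\substack{m,n\ge t\\ m+n=p+t-1}}v^mu^n .
\]
The coefficient of $v^mu^n$ is the sum in \eqref{eq:W}, which proves
\eqref{eq:bezout}.

The corresponding generating function of $F_0(1/z)^tF_0(z)$ is
$\sum_rg_r(v,1/z)g_r(u,z)$. Put
\[
\sigma_s=(1+c_su/z)(1+c_svz),\qquad \tau_s=(1+c_suz)(1+c_sv/z),
\]
so that $\tau_s-\sigma_s=c_s(u-v)(z-z^{-1})$. By \eqref{eq:product} we have
$g_r(v,1/z)g_r(u,z)=c_r\prod_{s<r}\sigma_s\prod_{s>r}\tau_s$. Therefore the sum
telescopes:
\[
(u-v)(z-z^{-1})\sum_{r=0}^Ng_r(v,1/z)g_r(u,z)
=\sum_{r=0}^N\Bigl(\prod_{s<r}\sigma_s\Bigr)(\tau_r-\sigma_r)
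\Bigl(\prod_{s>r}\tau_s\Bigr)
=\prod_{s}\tau_s-\prod_{s}\sigma_s .
\]
The last expression is the numerator in \eqref{eq:bezout}, so the two generating
functions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
For $x\in[-1,1]$ we can take $\lambda$ purely imaginary. Then $|z|=1$ and
$W(x)=F_0(z)^\ast F_0(z)$, and $F_0(z)$ is invertible by Proposition
\ref{prop:product}.
\end{proof}

\subsection{Orthogonality relations}\label{ssec:ortho}

Each entry of $P_m^\ast WP_n$ turns out to be a matrix coefficient of the kind
computed in Lemma \ref{lem:zonal}, in the following standard module.

\begin{lemma}\label{lem:hom}
If $V,V'$ are unitary $\Ug$-modules, then so is $\Hom_\CC(V,V')$, with
\[
Z\cdot R=\sum Z_{(1)}R\,S(Z_{(2)}),\qquad
\langle R,R'\rangle=\tr(R^\ast R'A^{-2}).
\]
Every $\BB$-intertwiner is $\BB$-fixed, and the isotypic component of type
$V_{0,0}$ consists of $\Ug$-intertwiners.
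\end{lemma}

\begin{proof}
The form is positive definite because $A$ is positive. The generators of either
factor act by
\[
\kappa\cdot R=\kappa R\kappa^{-1},\qquad
X\cdot R=XR\kappa-q^{-1}\kappa RX,\qquad Y\cdot R=YR\kappa-q\kappa RY .
\]
By cyclicity of the trace, the adjoint of $R\mapsto ZRZ'$ is
$R\mapsto Z^\ast RA^{-2}(Z')^\ast A^2$. Since $A^{-2}YA^2=q^2Y$, the actions of
$X$ and $Y$ are adjoint to each other. The action of $\kappa$ is self-adjoint
with positive eigenvalues. The same formulas show that if $\kappa\cdot R=R$ and
$X\cdot R=Y\cdot R=0$, then $R$ commutes with $\kappa,X,Y$. Finally, if $R$ is a
$\BB$-intertwiner and $Z\in\BB$, then we can take all $Z_{(1)}$ in $\BB$, and
$Z\cdot R=R\sum Z_{(1)}S(Z_{(2)})=\varepsilon(Z)R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(iii)}]
Write $\beta=\beta_{m,i}\colon V_N\to V$ and $\beta'=\beta_{n,j}\colon V_N\to V'$.
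The $\BB$-intertwiner $T=\beta'\beta^\ast$ is a $\BB$-fixed vector of
$\Hom_\CC(V,V')$. Let $x\in[-1,1]$. By \eqref{eq:FP} and Proposition
\ref{prop:bezout} we have $P_m(x)^\ast W(x)P_n(x)=F_m(1/z)^tF_n(z)$. Since
spherical functions are diagonal at powers of $A$, the $(i,j)$-entry of this
matrix is
\[
\tr\bigl(\beta^\ast A^{-\lambda-1}\beta\;\beta'^\ast A^{\lambda-1}\beta'\bigr)
=\tr\bigl(T^\ast A^{\lambda-1}TA^{-\lambda-1}\bigr)
=\langle T,A^{\lambda-1}\cdot T\rangle
=\sum_k\|T_k\|^2\frac{U_k(x)}{[k+1]},
\]
where $T=\sum_kT_k$ as in Lemma \ref{lem:zonal}. Integrating with \eqref{eq:cheb}
gives
\[
\bigl(\langle P_m,P_n\rangle_W\bigr)_{i,j}=\|T_0\|^2 .
\]
By Lemma \ref{lem:hom} and Schur's lemma, $T_0=0$ unless $(m,i)=(n,j)$. In that
case $V=V'=V_{a,b}$ with $(a,b)=(n+i,n+N-i)$, and $T_0=cI$ for a scalar $c$.

To find $c$, consider $R=\kappa_1^4\in\End(V)$. It commutes with the second
factor of $\Ug$, so this factor acts trivially on $R$. Hence $R$ has no component
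of type $V_{k,k}$ with $k\ge1$, and $\langle R,T\rangle=c\langle R,I\rangle$.
Since $A^{-2}R=K$, we have
\[
\langle R,T\rangle=\tr(\beta^\ast K\beta)=[N+1],\qquad
\langle R,I\rangle=\tr_V(K)=[a+1][b+1].
\]
Also $\|I\|^2=\tr_V(A^{-2})=[a+1][b+1]$. Therefore
$\|T_0\|^2=[N+1]^2/([a+1][b+1])$, and the proof of Theorem \ref{thm:main} is
complete.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-difference operators}\label{sec:qdiff}

In \cite{AKR} the operators $D_1,D_2$ are found as radial parts of Casimir
elements. Once they are known, the eigenvalue equations follow from
\eqref{eq:product}.

\begin{lemma}\label{lem:shift}
With $\Omega=(1-q^2)^{-2}\sum_rq^{r+3-N/2}E_{r,r}$ we have
\[
(1-z^2)F_0(z)\MM(1/z)=(1-q^{-2}z^2)\,\Omega\,F_0(z/q).
\]
\end{lemma}

\begin{proof}
The $(r,a)$-entry of the left hand side, multiplied by $(1-q^2)^2$, is
\[
(q^{a+3}-q^{1-a}z^2)F_0(z)_{r,a}+q^2(q^{-a}-q^a)\,z\,F_0(z)_{r,a-1}.
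\]
Multiply by $\qbin Nau^a$ and sum over $a$, using
$[a]\qbin Na=[N-a+1]\qbin N{a-1}$. The result is
\[
q^3(1+q^{-N-1}uz)\,g_r(qu,z)-qz^2(1+q^{N+1}u/z)\,g_r(u/q,z).
\]
By \eqref{eq:product} and $qc_{s+1}=c_s/q$, this equals
\[
q^{r-N/2}g_r(u,z/q)\bigl(q^3(1+c_ruz/q)-qz^2(1+qc_ru/z)\bigr)
=q^{r+3-N/2}(1-q^{-2}z^2)\,g_r(u,z/q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qdiff}]
Let $P,Q$ be matrix-valued polynomials with real coefficients. Then
$(z-z^{-1})D_1P$ is a Laurent polynomial that changes sign under $z\mapsto1/z$,
so $D_1P$ is a polynomial in $x$. Letting $z\to\infty$ shows that
$D_1(x^nI)=x^n\Lambda_n+\text{lower order terms}$.

With $\CT$ denoting the constant term in $z$, we have
$\langle P,Q\rangle_W=\frac12\CT[(1-z^2)(1-z^{-2})P^tWQ]$. The two terms of $D_1$
contribute equally to $\langle P,D_1Q\rangle_W$, by the symmetry $z\mapsto1/z$.
So Proposition \ref{prop:bezout} and Lemma \ref{lem:shift} give
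\[
\langle P,D_1Q\rangle_W=\CT\bigl[\tilde P(1/z)^t\,\Omega\,\tilde Q(z/q)\bigr],
\qquad \tilde P(z)=(1-z^2)F_0(z)\breve P(z).
\]
The substitution $z\mapsto q/z$ preserves constant terms and turns the right hand
side into $\langle Q,D_1P\rangle_W^t=\langle D_1P,Q\rangle_W$. Thus $D_1$ is
symmetric. It follows that $D_1P_n-P_n\Lambda_n$ is orthogonal to all polynomials
of degree less than $n$. Its own degree is less than $n$, because the leading
coefficient of $P_n$ is diagonal. So it vanishes.

Since $u^{N+1}f(1/u)=f(u)$, formula \eqref{eq:bezout} gives $JWJ=W$. Hence $D_2$
is symmetric as well, and the same argument applies with $J\Lambda_nJ$ in place
of $\Lambda_n$.
\end{proof}

\appendix

\section{The branching rule}\label{app:branching}

The following reduction to \eqref{eq:CG} is the one used in
\cite[Rmk.~4.2, App.~A]{AKR}.

\begin{proof}[Proof of Lemma \ref{lem:branching}]
The coideal property holds because $K^{1/2}$ is group-like, $B_2=B_1^\ast$, and
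\[
\Delta(B_1)=B_1\otimes A^{-1}+K^{1/2}\otimes X_1\kappa_2^{-1}
+K^{-1/2}\otimes\kappa_1^{-1}Y_2 .
\]
Let $\theta$ be the $\ast$-automorphism of $\Us$ given by
$\kappa\mapsto\kappa^{-1}$ and $X\leftrightarrow Y$. The injective
$\ast$-homomorphism $(\theta\otimes\mathrm{id})\circ\Delta\circ\theta$ from $\Us$
to $\Ug$ sends $\kappa,X,Y$ to $K^{1/2},B_1,B_2$. By \eqref{eq:rep}, the unitary
map $e_i\mapsto e_{c-i}$ identifies $V_c$ with its twist by $\theta$. So the
restriction of $V_{a,b}$ to $\BB$ is given by \eqref{eq:CG}.
\end{proof}

\section{The constants in terms of \texorpdfstring{$q$}{q}-shifted factorials}
\label{app:constants}

This appendix only changes notation. Write
$(y;q^2)_k=\prod_{s=0}^{k-1}(1-yq^{2s})$. The identity
$1-q^{2k}=(q^{-1}-q)q^k[k]$, valid for $k\in\ZZ$, gives
\[
(G_n)_{i,i}=q^{2n-N}\frac{(1-q^{2N+2})^2}{(1-q^{2n+2i+2})(1-q^{2N-2i+2n+2})},
\]
which is the squared norm in \cite[Thm.~4.8]{AKR}. The weight is given there, for
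$m\le n$, as $\sum_{t=0}^n\alpha_t(m,n)U_{m+n-2t}(x)$. With the sign of Remark
\ref{rmk:sign}, $\alpha_t(m,n)$ is the product of
$q^{2n(N+1)-n^2-(2N+3)t+t^2-N+m}$ and the four left hand sides below, which the
same identity converts as follows:
\begin{gather*}
\frac{1-q^{2N+2}}{1-q^{2m+2}}=q^{N-m}\qbin{N+1}{m+1}\qbin Nm^{-1},\qquad
\frac{(q^2;q^2)_{N-n}(q^2;q^2)_n}{(q^2;q^2)_N}=q^{-n(N-n)}\qbin Nn^{-1},\\
(-1)^{n-t}\frac{(q^{2m-2N};q^2)_{n-t}}{(q^{2m+4};q^2)_{n-t}}
=q^{-(N+2)(n-t)}\qbin{N+1}{m+n+1-t}\qbin{N+1}{m+1}^{-1},\\
\frac{(q^{2N+4-2t};q^2)_t}{(q^2;q^2)_t}=q^{t(N+1-t)}\qbin{N+1}t .
\end{gather*}
The powers of $q$ cancel, and
\[
\alpha_t(m,n)=\qbin Nm^{-1}\qbin Nn^{-1}\qbin{N+1}t\qbin{N+1}{m+n+1-t}.
\]
Finally, for negative $k$ we read $U_k$ as the quotient in \eqref{eq:cheb}. The
reflection $t\mapsto m+n+1-t$ then preserves $\alpha_t(m,n)$ and changes the sign
of $U_{m+n-2t}$. So the terms with $m<t\le n$ cancel, and what remains is
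\eqref{eq:W}.

\begin{thebibliography}{99}

\bibitem{AKR} N.~Aldenhoven, E.~Koelink, P.~Rom\'an,
\emph{Matrix-valued orthogonal polynomials related to the quantum analogue of
$(\SU(2)\times\SU(2),\diag)$}, Ramanujan J. \textbf{43} (2017), 243--311;
arXiv:1507.03426.

\bibitem{EK} P.I.~Etingof, A.A.~Kirillov Jr.,
\emph{Macdonald's polynomials and representations of quantum groups},
Math. Res. Lett. \textbf{1} (1994), 279--296.

\bibitem{GR} G.~Gasper, M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed.,
Cambridge Univ. Press, 2004.

\bibitem{KS} A.~Klimyk, K.~Schm\"udgen,
\emph{Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{KvPR1} E.~Koelink, M.~van Pruijssen, P.~Rom\'an,
\emph{Matrix-valued orthogonal polynomials related to
$(\SU(2)\times\SU(2),\diag)$}, Int. Math. Res. Not. (2012), 5673--5730;
arXiv:1012.2719.

\bibitem{KvPR2} E.~Koelink, M.~van Pruijssen, P.~Rom\'an,
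\emph{Matrix-valued orthogonal polynomials related to
$(\SU(2)\times\SU(2),\diag)$, II}, Publ. RIMS \textbf{49} (2013), 271--312.

\bibitem{Kolb} S.~Kolb, \emph{Quantum symmetric Kac-Moody pairs},
Adv. Math. \textbf{267} (2014), 395--469.

\bibitem{Koor} T.H.~Koornwinder,
\emph{Matrix elements of irreducible representations of $\SU(2)\times\SU(2)$ and
vector-valued orthogonal polynomials}, SIAM J. Math. Anal. \textbf{16} (1985),
602--613.

\bibitem{KN} M.G.~Krein, M.A.~Naimark,
\emph{The method of symmetric and Hermitian forms in the theory of the separation
of the roots of algebraic equations}, Linear Multilinear Algebra \textbf{10}
(1981), 265--308.

\bibitem{Letz} G.~Letzter,
\emph{Quantum symmetric pairs and their zonal spherical functions},
Transform. Groups \textbf{8} (2003), 261--292.

\bibitem{MS} S.~Meereboer, P.~Schl\"osser,
\emph{Quantum matrix-spherical functions as orthogonal polynomials},
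arXiv:2511.23367.

\bibitem{vPR} M.~van Pruijssen, P.~Rom\'an,
\emph{Deformation of matrix-valued orthogonal polynomials related to Gelfand
pairs}, preprint, 2016.

\end{thebibliography}

\end{document}
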